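\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nb}{\operatorname{nb}_l}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\title{Neighborly and almost neighborly configurations,\\ without their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Summary}

A $d$-polytope is \emph{neighborly} if any $\lfloor d/2\rfloor$ or fewer of its vertices are the vertices of a face. How many such polytopes are there? Let $\nb(n,d)$ count the combinatorial types of neighborly $d$-polytopes with $n$ labeled vertices. The main theorem of Padrol's thesis~\cite{thesis} says that, for even $d\ge2$ and $r\ge 2$,
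\begin{equation}\label{eq:bound}
\nb(r+d+1,d)\ \ge\
\frac{(r+d)^{\left(\frac r2+\frac d2\right)^2}}
{r^{\left(\frac r2\right)^2}\,d^{\left(\frac d2\right)^2}\,\e^{3\frac r2\frac d2}}.
\end{equation}

In \textbf{Part~I} we give a short proof of this bound (\textbf{Theorem~\ref{thm:many}}) that needs only linear algebra and the Farkas Lemma. We order the vertices of a neighborly polytope, append two more points, and give the $i$-th point the two new coordinates $t^i$ and $t^{2i}$. One formula describes all Radon partitions of the result. It shows that the new polytope is neighborly, and it lets us read the order and the old polytope off the minimal non-faces of the new one.

The second half of the thesis has its own principal result, due to Nill and Padrol: a $d$-dimensional point configuration of degree $\delta<d/3$ is a weak Cayley configuration of length at least $d+1-3\delta$. In \textbf{Part~II}, which is independent of Part~I, we obtain it from a single extremal choice (\textbf{Theorem~\ref{thm:cayley}}).

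Neither theorem is new, and the contents of Section~\ref{sec:background} are well known. The introduction to each part says which ideas come from earlier proofs.

\section{Background and notation}\label{sec:background}

We write $[n]=\{1,\dots,n\}$. A \emph{configuration} $A$ is a finite family of labeled points $a_v$ that affinely span $\RR^d$, and we identify points with their labels. A \emph{face} of $A$ is the zero set in $A$ of an affine function that is nonnegative on $A$. The \emph{(labeled combinatorial) type} of $A$, or of the polytope with vertex set $A$, is its family of faces.

A \emph{dependence} is a vector $\lambda$ with $\sum_v\lambda_v(1,a_v)=0$. It satisfies
\begin{equation}\label{eq:orth}
\sum\nolimits_v\lambda_v f(a_v)=0\qquad\text{for every affine function }f.
\end{equation}
Suppose that $A$ is in \emph{general position}, meaning that any $d+1$ of its points are affinely independent. Then each set $X$ of $d+2$ points is the support of a dependence, unique up to scaling. Its signs split $X$ into two nonempty parts, the \emph{Radon partition} of $X$. We call each part of each such partition a \emph{half} of $A$.

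\begin{lemma}[{cf.~\cite[Lecture 6]{Ziegler}}]\label{lem:faces}
If $A$ is in general position, a subset $S\subsetneq A$ is a face if and only if it contains no half.
\end{lemma}

\begin{proof}
If a nonnegative affine function vanishes on one half of $X$, then by~\eqref{eq:orth} it vanishes on $X$, and hence everywhere. So a proper face contains no half.

If $S$ is not a face, the Farkas Lemma gives a dependence $\lambda\ne0$ that is nonnegative outside $S$. Take one of minimal support. If this support properly contained that of a dependence $\mu\neq0$, we could move $\lambda$ in the direction $\mu$ or $-\mu$ until a first entry vanishes, against minimality. So the support has $d+2$ elements, and its negative part is a half inside $S$.
\end{proof}

\begin{corollary}\label{cor:halves}
Let $d=2m\ge2$ and $|A|\ge d+2$. Then $A$ is the vertex set of a neighborly polytope if and only if it is in general position and all its halves have size $m+1$. In this case the type of $A$ and the family of its halves determine each other.
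\end{corollary}

\begin{proof}
By~\eqref{eq:orth}, the set of negative entries of a nonzero dependence is never a face. So in a neighborly polytope each nonzero dependence has at least $m+1$ entries of each sign, which gives both conditions. The rest follows from Lemma~\ref{lem:faces}: the proper faces are the sets containing no half, and the halves are the $(m+1)$-sets that are not faces.
\end{proof}

\part{Neighborly}

\section{Introduction}

\subsection{Earlier bounds and proofs}

Shemer~\cite{Shemer} showed in 1982 that the number of neighborly polytopes grows superexponentially with the number of vertices. Padrol's bound~\eqref{eq:bound}, proved in \cite[Chapter~5]{thesis} and~\cite{Padrol}, improved on this and also on Alon's lower bound for all polytopes~\cite{Alon}.

Padrol's proof has two stages. The first is the Gale Sewing construction, which raises the dimension and the number of vertices by two. It is justified by an induction on contractions of lexicographic extensions of the dual oriented matroid. The second stage shows that many of the resulting polytopes are different. It relies on the rigidity theorem of Shemer and Sturmfels~\cite{Shemer,Sturmfels}, on the theorem of Cordovil and Duchet about inseparability graphs~\cite{CD}, and on the classification of even-dimensional neighborly $d$-polytopes with $d+3$ vertices.

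Gonska and Padrol~\cite{GP} made the first stage elementary, using two successive lexicographic liftings and placing triangulations. For the second stage they outline the original argument, rigidity included. Padrol, Philippe and Santos~\cite[Section~4]{PPS} go through the recursion again in terms of liftings, on their way to $(n!)^{d-2\pm o(1)}$ types of $d$-polytopes for fixed $d>3$. In even dimension that larger family does not improve the count of neighborly polytopes.

\subsection{The present proof}

We keep Padrol's plan, including his recurrence (Proposition~\ref{prop:rec}) and the way in which a factor $2$ is gained and lost in it. Construction~\ref{con:lift} is an explicit version of the double lifting of~\cite{GP}. Lemma~\ref{lem:two} is a small special case of the theorem of~\cite{CD}, which we prove directly. The study of neighborly polytopes through their minimal non-faces goes back to Shemer~\cite{Shemer}.

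There are two simplifications. In the first stage, both liftings are done at once and analyzed by one limit of a linear system, with no induction and no triangulations. In the second stage, the order is recovered from the halves alone. Rigidity serves to tell from the type \emph{which pairs} of halves form Radon partitions, and we never need to know this.

\section{The lifting construction}

\begin{construction}[Lifting to a parabola]\label{con:lift}
\hspace*{\fill}
\begin{itemize}
\item Let $P$ be a neighborly polytope of even dimension $d\ge2$, with ordered vertices $a_1,\dots,a_n$, where $n\ge d+2$. Put $a_{n+1}=a_{n+2}=0$.
\item For a large real number $t$, let $b_i=(a_i,t^i,t^{2i})\in\RR^{d+2}$ for $i\in[n+2]$.
\item Let $Q=\conv\{b_1,\dots,b_{n+2}\}$.
\end{itemize}
\end{construction}

For a $(d+2)$-set $X\subseteq[n]$, let $X^+$ and $X^-$ be its two halves in $P$, named so that $\max X\in X^+$. Every $(d+4)$-subset of $[n+2]$ has the form $X\cup\{j,k\}$, with $X$ as above and $\max X<j<k$.

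\begin{lemma}\label{lem:lift}
For large $t$, the points $b_i$ are in general position, and the halves of $X\cup\{j,k\}$ are
\begin{equation}\label{eq:rule}
X^-\cup\{j\}\qquad\text{and}\qquad X^+\cup\{k\}.
\end{equation}
In particular, $Q$ is a neighborly $(d+2)$-polytope with $n+2$ vertices.
\end{lemma}

\begin{proof}
Let $i=\max X$. Write the coefficients of a dependence on $X\cup\{j,k\}$ as $\lambda_x$ for $x\in X$, as $t^{i-j}\mu$ for $j$, and as $t^{i+j-2k}\nu$ for $k$. After dividing the last two by $t^i$ and $t^{i+j}$, the equations of a dependence are
\begin{align*}
\sum\nolimits_{x\in X}\lambda_x(1,a_x)+t^{i-j}\mu\,(1,a_j)+t^{i+j-2k}\nu\,(1,a_k)&=0,\\
\sum\nolimits_{x\in X}t^{x-i}\lambda_x+\mu+t^{j-k}\nu&=0,\\
\sum\nolimits_{x\in X}t^{2x-i-j}\lambda_x+\mu+\nu&=0.
\end{align*}
Together with $\lambda_i=1$ they form a square linear system, which as $t\to\infty$ tends to
\[
\sum\nolimits_{x\in X}\lambda_x(1,a_x)=0,\qquad \lambda_i+\mu=0,\qquad \mu+\nu=0,\qquad\lambda_i=1.
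\]
The limit system has a unique solution. In it, $\lambda$ is positive on $X^+$ and negative on $X^-$, while $\mu=-1$ and $\nu=1$. Hence for large $t$ the original system also has a unique solution, with the same signs. The dependences on $X\cup\{j,k\}$ are therefore the multiples of one vector with no zero entry, whose signs give~\eqref{eq:rule}.

One value of $t$ serves for all the finitely many choices of $X,j,k$, and this proves general position. Both sets in~\eqref{eq:rule} have size $d/2+2$, so Corollary~\ref{cor:halves} applies.
\end{proof}

Call the largest element of a half its \emph{top}. The count rests on four consequences of~\eqref{eq:rule}.

\begin{lemma}\label{lem:read}
The halves of $Q$ have the following properties.
\begin{enumerate}
\item[\textup{(a)}] No half with top $k$ contains $k-1$.
\item[\textup{(b)}] If $d+4\le k\le n+1$, then every $u\le k-2$ lies in a half with top $k$.
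\item[\textup{(c)}] The only half contained in $[d+3]$ is $[d+2]^-\cup\{d+3\}$.
\item[\textup{(d)}] Removing the tops from the halves of $Q$ gives exactly the halves of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{eq:rule} we have $\max X^-<\max X^+<j<k$, which gives (a). For (b), take a $(d+2)$-set $X\subseteq[k-2]$ containing $u$. The pairs $\{k-1,k\}$ and $\{k,k+1\}$ show that both $X^+\cup\{k\}$ and $X^-\cup\{k\}$ are halves. For (c), note that $j\ge d+3$ in~\eqref{eq:rule}, with equality only if $X=[d+2]$. For (d), note that every $X$ occurs in~\eqref{eq:rule}, with $j=n+1$ and $k=n+2$.
\end{proof}

\begin{example}
The halves of a pentagon in cyclic order are its diagonals $13$, $14$, $24$, $25$, $35$. Those of its lifting are $135$; $136$, $146$, $246$; and $247$, $257$, $357$. The halves that contain $6$ and avoid $7$ cover every other vertex except $5$. This reveals that $5$ comes just before $6$.
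\end{example}

\section{Many neighborly polytopes}

\subsection{Many liftings}

Once the last two vertices of $Q$ are known, parts (a) and (b) of Lemma~\ref{lem:read} find the earlier ones in turn. The next lemma gets this process started.

\begin{lemma}\label{lem:two}
Let $v$ be one of at least $D+3$ points in general position in $\RR^D$, where $D\geq1$. Then at most two other points share no half with $v$.
\end{lemma}

\begin{proof}
Given three other points $x,y,z$, take a $(D+3)$-set $Y\supseteq\{v,x,y,z\}$. The dependences on $Y$ with value $1$ at $v$ form a line. It contains three distinct dependences $\lambda^x,\lambda^y,\lambda^z$, with supports $Y\setminus x$, $Y\setminus y$, $Y\setminus z$. Say that $\lambda^x$ lies between the other two. It vanishes at $x$ and they do not, so one of them is positive at $x$. Thus $x$ shares a half with $v$.
\end{proof}

\begin{proposition}\label{prop:rec}
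For even $d\ge2$ and $n\ge d+3$,
\[
\nb(n+2,d+2)\ \ge\ \frac{(n+1)!}{(d+2)!}\,\nb(n,d).
\]
\end{proposition}

\begin{proof}
Fix a set $V$ of $n+2$ labels, an element $v_{n+2}\in V$, and one realization of each labeled type. Then choose:
\begin{itemize}
\item distinct labels $v_{n+1},v_n,\dots,v_{d+3}$ in $V\setminus v_{n+2}$, leaving a set $R$ of $d+2$ labels;
\item the type of a neighborly $d$-polytope $P$ with vertex labels $V\setminus\{v_{n+1},v_{n+2}\}$;
\item one of the two halves $H$ of $R$ in the fixed realization of $P$.
\end{itemize}
There are $2\,\frac{(n+1)!}{(d+2)!}\,\nb(n,d)$ choices. For each of them, list $R$ as $v_1,\dots,v_{d+2}$ in some order with $v_{d+2}\notin H$. Apply Construction~\ref{con:lift} to $P$ in the order $v_1,\dots,v_n$, and give $b_i$ the label $v_i$. It suffices to show that each type of $Q$ arises from at most two choices.

The type of $Q$ determines its halves. By Lemma~\ref{lem:read}(a), $v_{n+1}$ shares no half with $v_{n+2}$, so Lemma~\ref{lem:two} leaves at most two candidates for $v_{n+1}$. Fix one of them.

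Suppose that $v_{n+2},\dots,v_k$ are known, where $d+4\le k\le n+1$. The halves with top $v_k$ are then known: they are those that contain $v_k$ and avoid $v_{k+1},\dots,v_{n+2}$. By (a) and (b), $v_{k-1}$ is the only remaining label that lies in none of them. In this way we recover $v_n,\dots,v_{d+3}$, and hence $R$. Now (c) gives $H$. It also shows that no top lies in $R$, so we know the top of every half. Finally, (d) gives the halves of $P$, and hence its type.
\end{proof}

\subsection{The lower bound}

\begin{theorem}[Padrol]\label{thm:many}
For even $d\ge2$ and $r\ge2$,
\[
\nb(r+d+1,d)\ \ge\ \prod_{i=1}^{d/2}\frac{(r+2i)!}{(2i)!}\ \ge\
\frac{(r+d)^{\left(\frac r2+\frac d2\right)^2}}
{r^{\left(\frac r2\right)^2}\,d^{\left(\frac d2\right)^2}\,\e^{3\frac r2\frac d2}}.
\]
\end{theorem}

\begin{proof}
There are $(r+2)!/2$ labeled polygons with $r+3$ vertices. This is the factor $i=1$, and Proposition~\ref{prop:rec} supplies the others. As in~\cite{thesis}, we compare the logarithm of the product with an integral:
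\begin{align*}
\sum_{i=1}^{d/2}\sum_{j=1}^{r}\ln(2i+j)
&\ \ge\ \int_0^{d/2}\!\!\int_0^r\ln(2x+y)\,\mathrm{d}y\,\mathrm{d}x\\
&\ =\ \tfrac14\left((r+d)^2\ln(r+d)-r^2\ln r-d^2\ln d-3rd\right).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The hypothesis $r\ge2$ is not displayed in the statement in~\cite{thesis}, but the recurrence used there assumes it, and it is needed. For $r=1$ there is a single Radon partition, so $\nb(d+2,d)\le2^{d+1}$, whereas the right side of~\eqref{eq:bound} is at least $\big((d+1)/\e^{3/2}\big)^{d/2}$. For $r=0$ both sides equal $1$.
\end{remark}

\begin{remark}
The corollaries drawn in~\cite{thesis} follow as they do there. Replacing the bases $r$ and $d$ in the denominator by $r+d$ gives $\nb(n,d)\ge\big((n-1)/\e^{3/2}\big)^{d(n-d-1)/2}$ for even $d$ and $n\geq d+3$. For odd $d\geq3$, pyramids give $\nb(n,d)\ge\nb(n-1,d-1)$.
\end{remark}

\part{Almost neighborly}

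\section{Introduction}

From now on $A$ is an arbitrary configuration in $\RR^d$, possibly with repeated points.

\begin{definition}
A subset of $A$ is \emph{interior} if it lies in no proper face. The \emph{degree} of $A$ is the largest codimension of the affine hull of an interior subset. We call $A$ a \emph{weak Cayley configuration of length} $\ell$ if it has $\ell$ disjoint nonempty subsets whose complements are faces.
\end{definition}

Nill and Padrol (\cite[Chapter~7]{thesis}, \cite{NP}) prove Theorem~\ref{thm:cayley} below by translating these notions to the Gale dual. They show that the dual degree is superadditive over a subspace and its quotient, classify the configurations of degree $0$, and apply induction. The constant $3$ arises from weighing the rank of a circuit against its larger side. We keep that comparison, and replace the other steps by the choice of one maximal set.

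\section{From small degree to weak Cayley configurations}

\begin{theorem}[Nill and Padrol]\label{thm:cayley}
A configuration $A$ in $\RR^d$ of degree $\delta<d/3$ is a weak Cayley configuration of length at least $d+1-3\delta$.
\end{theorem}

\begin{proof}
Identify each point $a$ with $(1,a)\in\RR^{d+1}$, so that affine functions become linear. For $S\subseteq A$, let $F(S)$ be the smallest face containing $S$, and let $\rho(S)=\dim\lin F(S)$. Adding to $S$ a point outside $F(S)$ increases $\rho$, so $S$ becomes interior after adding at most $d+1-\rho(S)$ points. An interior set has at least $d+1-\delta$ points, and hence $\rho(S)-|S|\le\delta$.

Choose $S$ inclusion-maximal with $\rho(S)\ge\frac32|S|$; the empty set satisfies this inequality. Then $\rho(S)\le3(\rho(S)-|S|)\le3\delta$, so the space $W=\RR^{d+1}/\lin F(S)$ has dimension $\ell\ge d+1-3\delta$. The images $\bar a\in W$ of the points $a\in A\setminus F(S)$ span $W$, and a function defining the face $F(S)$ is positive on all of them. Pick one image on each ray that they generate.

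We claim that the chosen vectors are linearly independent. Otherwise take a relation among them of minimal support,
\[
\sum_{a\in I}\lambda_a\bar a=\sum_{a\in J}\lambda_a\bar a,
\qquad I\cap J=\emptyset,\quad \lambda_a>0,\quad |I|\le|J|.
\]
Here $I\ne\emptyset$ by the positivity just noted, and $|J|\ge2$ because the rays are distinct. A linear function that is nonnegative on $A$ and vanishes on $S\cup I$ vanishes on $F(S)$. It therefore descends to $W$, and by the relation it vanishes on $J$. So $F(S\cup I)$ contains $F(S)\cup I\cup J$. By minimality, the images of $I\cup J$ span a space of dimension $|I|+|J|-1$. Since $|J|-1\ge\frac12|J|\ge\frac12|I|$, we get
\[
\rho(S\cup I)\ \ge\ \rho(S)+|I|+|J|-1\ \ge\ \tfrac32|S\cup I|,
\]
against the maximality of $S$.

So the chosen vectors form a basis of $W$. Its $\ell$ coordinate functions pull back to nonnegative functions on $A$. Their supports are nonempty and disjoint, and the complement of each support is a face.
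\end{proof}

\end{document}
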